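\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{When entanglement determines the orientability of spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The amount of entanglement between two CFTs does not decide whether their dual spacetime is orientable. We show that, in three bulk dimensions, the dependence of Ryu--Takayanagi entropies on the endpoints of intervals does. Every orientable time-symmetric slice obeys a selection rule: a mixed derivative of the entropy can only couple a left endpoint to a right endpoint. We prove the converse for slices of curvature at most $-\kappa^2$, with or without matter, whose shortest closed geodesic has length at least $(2.55\log r+15)/\kappa$, where $r$ is the rank of the fundamental group. In vacuum the entropies then determine the slice up to isometry. The logarithmic growth is optimal: there are orientable and non-orientable wormholes with identical entropies for all regions and no closed geodesic shorter than $\frac43\log r-O(1)$. For one-sided vacuum black holes the rule can fail only above the horizon length $8\log(1+\sqrt2)$, and the $\mathbb{RP}^2$ geon attains this threshold.
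\end{abstract}

\maketitle

\section{Introduction}

Holography ties the shape of a spacetime to the entanglement of the state that describes it. Entropies are lengths or areas in the bulk \cite{rt}, the thermofield double joins two boundaries by a wormhole \cite{mal}, and removing entanglement pulls the bulk apart \cite{raa}. Racorean \cite{rac} proposed that orientability is governed in the same way (see also \cite{rac2}). In that proposal two entangled CFTs have a non-orientable dual, a product state has an orientable one, and disentangling blows down a cross-cap. The argument is heuristic, and we recall below that both implications fail in standard examples. It leaves a good question open: can orientability be read from entanglement at all?

In this Letter we answer the question for time-symmetric states in AdS$_3$/CFT$_2$, taking the Ryu--Takayanagi (RT) formula as given. We first find a selection rule obeyed by the entropies of every orientable bulk (Theorem~\ref{rule}). Our main result is the converse (Theorem~\ref{main}). If the bulk has no closed geodesic shorter than a logarithm of its topological complexity, it is orientable exactly when the rule holds. In vacuum the entropies then fix its whole topology and metric. We show that the logarithm is necessary (Theorem~\ref{twins}), and we find the exact threshold at which a blown-up point becomes detectable (Theorem~\ref{geon}).

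The closest earlier work is that of Marolf, Maxfield, Peach and Ross \cite{hot}. They showed that, at fixed topology and in the limit of long horizons, a vacuum wormhole is a patchwork of thermofield doubles whose pattern is reflected in the entropies. Our result is exact at finite horizon length, allows matter, and is uniform in the topology. RT curves in the geon were found by Maxfield \cite{max}, and antipodal intervals in cross-cap states were studied in \cite{wei,bai}. Mixed derivatives of the entropy are the basic object of kinematic space \cite{kin}.

There are known reasons to expect failure. Every holographic entropy vector of finitely many parties is realized by an orientable wormhole \cite{cone}. RT surfaces can miss parts of the bulk \cite{shadow}, and wormhole moduli can be invisible to the entropies of whole boundaries \cite{iiz}. Rigidity theorems that allow topology use more data than entropies supply, namely a length in every homotopy class on a given surface \cite{gm,lef}, or the areas of prescribed minimal surfaces, minimizing or not, in an oriented three-manifold \cite{cllt}. We have only the global minimum. We reach the deep interior with regions full of small holes, an idea taken from the uberholography of Pastawski and Preskill \cite{pp}. To our knowledge the criterion and its thresholds are new.

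\section{Uncorrelated and thermofield double states}

In any dimension the eternal AdS black hole is a domain of the Kruskal plane times a sphere. The vector field $\partial_U+\partial_V$ is timelike everywhere, and $dU\wedge dV$ times the volume form of the sphere never vanishes. The dual of the thermofield double is therefore orientable and time-orientable. The map $(U,V)\mapsto(-U,-V)$ used in \cite{rac} is an isometry of this spacetime, but no points are identified by it.

Set the AdS radius to one. In three dimensions the slice $t=0$ of the black hole is the quotient of
\begin{equation}
ds^2=d\rho^2+\cosh^2\!\rho\,du^2 \label{strip}
\end{equation}
by $u\mapsto u+L$, where $L$ is the horizon length. The quotient by $(u,\rho)\mapsto(u+L/2,-\rho)$ is instead an open M\"obius band, that is, a disc blown up at one point. This is the $\mathbb{RP}^2$ geon, which is associated with a pure state of a single CFT \cite{lm,mal}. A product of two geon states has no entanglement between the two CFTs, yet its dual is non-orientable.

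So a criterion for orientability has to use finer information. From now on we consider spacetimes $\mathbb R\times\Sigma$ that evolve from a time-symmetric slice $\Sigma$. They are time-orientable, and they are orientable exactly when $\Sigma$ is.

\section{Entangled intervals}

By a \emph{slice} we mean a complete connected Riemannian surface $\Sigma$ that is the interior of a compact surface with nonempty boundary $B$. We assume that each point of $B$ has a neighborhood isometric to a hyperbolic half-plane, so that matter has compact support. The Hamiltonian constraint gives the Gauss curvature as $K=-1+8\pi G\mathcal E$, where $\mathcal E$ is the energy density. We assume $K\le-\kappa^2$ for some $\kappa>0$, and call $\Sigma$ a \emph{vacuum} slice if $K=-1$. The fundamental group is free of rank $r=1-\chi(\Sigma)$. We take $r\ge1$ and write $\sys\Sigma$ for the length of the shortest closed geodesic.

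Let $A$ be a finite union of intervals and whole circles of $B$. Its entropy is
\begin{equation}
S(A)=\frac c6\min_W\ell(\partial W), \label{RT}
\end{equation}
where $W\subset\Sigma$ runs over regions with piecewise geodesic boundary that meet $B$ in $A$. No orientation of $W$ is required, which is the homology condition modulo two \cite{max,hom}. The length $\ell$ is cut off at a horocycle at each endpoint. A change of cutoff adds functions of single endpoints, which will play no role. We call a minimizer $W$ a \emph{wedge} and $\partial W$ an \emph{RT curve}.

An RT curve is a disjoint union of simple geodesics, some closed and the others arcs that pair the endpoints of $A$. Only finitely many homotopy types have length below a given bound. Hence, as the endpoints move slightly, $6S/c$ is the minimum of finitely many \emph{branches}
\begin{equation}
\sum_i\ell_{\gamma_i}(x_i,y_i)+\text{const}, \label{branch}
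\end{equation}
one for each RT curve of $A$. On a dense open set of regions it coincides locally with a single branch.

Each $\ell_\gamma$ is smooth, and $\partial_x\partial_y\ell_\gamma\neq0$. Indeed, $\partial_x\ell_\gamma$ is the momentum along $B$ with which $\gamma$ leaves $x$. This momentum has nonzero derivative in $y$, because in negative curvature no nonzero normal Jacobi field is bounded at both ends.

Call two distinct endpoints $x,y$ of $A$ \emph{linked} if $S$ is $C^2$ near $A$ and
\begin{equation}
\partial_x\partial_yS(A)\ne0 .
\end{equation}
Up to sign, this derivative is the density of mutual information between infinitesimal intervals at $x$ and $y$, conditioned on $A$. Once the circles of $B$ are oriented, every endpoint is a left or a right endpoint. We say that the \emph{selection rule} holds if the circles can be oriented so that, for every $A$, each linked pair consists of one left and one right endpoint. This is a property of the boundary entropies alone.

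\begin{theorem}\label{rule}
Every orientable slice obeys the selection rule.
\end{theorem}

\begin{proof}
Orient $\Sigma$ and give $B$ the boundary orientation. A wedge inherits an orientation. Its oriented boundary runs along each interval of $A$ from left to right, so each arc of the RT curve runs from a right endpoint to a left one. No term of a branch (\ref{branch}) then depends on two endpoints of the same kind. Their mixed derivative vanishes on a dense set of regions, and by continuity wherever $S$ is $C^2$.
\end{proof}

For the converse we need arcs whose lengths can be read from $S$. Call a geodesic arc $\gamma$ \emph{visible} if it belongs to every RT curve of some region $A$. All branches near $A$ then contain the term $\ell_\gamma(x,y)$. So, on a dense open set of regions near $A$, its endpoints are linked and
\begin{equation}
\partial_x\partial_yS=\frac c6\,\partial_x\partial_y\ell_\gamma . \label{vis}
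\end{equation}

\section{The orientation of global spacetime}

Throughout we put
\begin{equation}
p=\log_2(1+\sqrt2)=1.2715\ldots
\end{equation}

\begin{theorem}\label{main}
Let $\Sigma$ be a slice with $K\le-\kappa^2$ and
\begin{equation}
\kappa\,\sys\Sigma\ \ge\ 2p\log r+15 . \label{hyp}
\end{equation}
(a) $\Sigma$ is orientable if and only if it obeys the selection rule.

(b) If $\Sigma$ is a vacuum slice, then every vacuum slice with the same boundary and the same entropies is isometric to $\Sigma$.
\end{theorem}

The second slice in (b) need not satisfy (\ref{hyp}), and nothing is assumed about its topology. Every topological type has vacuum metrics satisfying (\ref{hyp}), obtained by thickening a ribbon graph with long edges.

The plan of the proof is as follows. Seen from any point of the universal cover, the topology of $\Sigma$ is confined to at most $6r$ small holes in the circle at infinity. Erasing these holes from a boundary interval does not dislodge its geodesic. This produces enough visible arcs to follow every loop of $\Sigma$.

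\subsection{Erasing small holes}

We begin with an inequality on the real line. The exponent $1/p\approx0.786$ is that of \cite{pp}, whose Cantor sets saturate part (i). We need a bound for arbitrary arrangements of intervals.

\begin{lemma}\label{line}
Let $I_j=[a_j,b_j]$, $1\le j\le k$, be disjoint intervals of positive length, listed from left to right. Define masses $m_j=|I_j|^{1/p}$, gaps $q_j=a_{j+1}-b_j$, and $M_{ij}=(m_i+\dots+m_j)^p$. Assume
\begin{equation}
b_j-a_i\ge M_{ij}\qquad(i<j). \label{block}
\end{equation}
(i) If $k\ge2$ and $b_k-a_1=M_{1k}$, then
\begin{equation}
(b_k-a_1)\,q_1\cdots q_{k-1}\ge|I_1|\cdots|I_k| .
\end{equation}
(ii) Suppose that $k\ge1$, $\Lambda>6M_{1k}$, and for all $j$
\begin{equation}
b_j\ge3M_{1j},\qquad \Lambda-a_j\ge3M_{jk}. \label{ends}
\end{equation}
Then, with $q_0=a_1$ and $q_k=\Lambda-b_k$,
\begin{equation}
q_0q_1\cdots q_k>\Lambda\,|I_1|\cdots|I_k| .
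\end{equation}
\end{lemma}

\begin{proof}
(i) For $k=2$, rescale so that the masses are $t$ and $1-t$ with $t\le\frac12$. The claim becomes
\begin{equation}
(1+t^p)\bigl(1+(1-t)^p\bigr)\le2 .
\end{equation}
Equality holds at $t=0$ and, by the choice of $p$, at $t=\frac12$. The derivative of the left side has the sign of $-v(t)$, where $v(t)=t^{1-p}-(1-t)^{1-p}+2t-1$. On $(0,\frac12]$ the function $v$ is convex, with $v(0^+)=\infty$ and $v(\frac12)=0$. So the left side first decreases and then does not decrease, and its maximum is at an endpoint.

For $k\ge3$, fix $I_1$ and $I_k$ and slide the other intervals, subject to (\ref{block}), so as to minimize the product of the gaps. The allowed set is compact, and on it the gaps are positive because $p>1$. The logarithm of the product is strictly concave in the position of each movable interval. At a minimum, therefore, (\ref{block}) is an equality for some proper block $I_i,\dots,I_j$. Replace this block by its hull $[a_i,b_j]$. The hull has mass $m_i+\dots+m_j$, so the hypotheses still hold. By induction (i) holds for the block and for the reduced family. Multiplying the two inequalities gives the claim.

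(ii) Slide all the intervals to a minimum, subject to (\ref{block}) and (\ref{ends}). If (\ref{block}) is an equality for some block, replace the block by its hull and conclude by (i) and induction on $k$.

Otherwise concavity forces each interval to saturate one of its two conditions (\ref{ends}). An interval that saturates the first lies to the left of $\Lambda/2$, and one that saturates the second lies to the right. Let $I_1,\dots,I_n$ be those on the left, and let empty sums of masses be zero. For $j\le n$,
\begin{equation}
q_{j-1}=3(M_{1j}-M_{1,j-1})-|I_j|\ge2|I_j| .
\end{equation}
Symmetrically, $q_j\ge2|I_j|$ for $j>n$. The remaining gap is $q_n\ge\Lambda-3M_{1k}>\Lambda/2$. The product of all the gaps thus exceeds $2^{k-1}\Lambda\prod_j|I_j|$.
\end{proof}

\subsection{The view from a bulk point}

Multiply all lengths by $\kappa$, so that $K\le-1$, and let $s\ge2p\log r+15$ be the rescaled systole. Write $\Sigma=X/\Gamma$, with $X$ the universal cover and $d$ its distance. The preimage $\Omega$ of $B$ is a dense open subset of the circle $\partial X$.

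Fix $o\in X$. The Gromov product
\begin{equation}
(z|w)_o=\tfrac12\bigl[d(o,z)+d(o,w)-d(z,w)\bigr]
\end{equation}
does not decrease as either point moves outward along a ray from $o$, and it extends to $\partial X$. We use three standard facts about curvature at most $-1$ \cite{bou}.
\begin{enumerate}
\item $d_o(\xi,\zeta)=e^{-(\xi|\zeta)_o}$ is a metric of diameter one on $\partial X$, and $d_{o'}\le e^{d(o,o')}d_o$.
\item The cut-off length of the geodesic from $\xi$ to $\zeta$ is $2\log d_o(\xi,\zeta)$ plus functions of single endpoints.
\item Each side of a triangle, with vertices possibly at infinity, lies within $\delta=\log(1+\sqrt2)$ of the other two.
\end{enumerate}

Call an arc of $\partial X$ \emph{minor} if it subtends an angle at most $\pi$ at $o$. If $\xi'$ lies on the minor arc from $\xi$ to $\zeta$, the ray $o\xi'$ crosses the geodesic $\xi\zeta$. The triangle inequality at the crossing gives $d_o(\xi,\xi')\le d_o(\xi,\zeta)$. So $d_o$-balls are arcs, and the diameter of a minor arc is the distance between its ends.

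Let $\Gamma_o$ be the set of $g\neq1$ for which some point of $X$ has exactly $o$ and $go$ as its nearest points of the orbit $\Gamma o$.

\begin{lemma}\label{dir}
We have $|\Gamma_o|\le6r$, and the open set
\begin{equation}
O=\{w:\ d(w,o)<d(w,go)\text{ for all }g\in\Gamma_o\}
\end{equation}
embeds in $\Sigma$.
\end{lemma}

\begin{proof}
For each pair $\{g,g^{-1}\}\subset\Gamma_o$ choose a point $z$ as in the definition and project the broken geodesic $o\to z\to go$ to $\Sigma$. Each resulting loop consists of two shortest paths from the base point. The loops are therefore simple and meet only at the base point. None is contractible and no two are homotopic. If $E$ of them are drawn, every complementary disc has at least three sides, and the other complementary regions have $\chi\le0$. Hence $1-r\le1-E+2E/3$, which gives $E\le3r$.

Let $F$ be the closed set of points having $o$ as a nearest orbit point. Points equidistant from three given orbit points are isolated, by the inverse function theorem, because three distinct unit vectors are not collinear. Suppose $w\in O\setminus F$. After a small move of $w$, the segment $ow$ avoids this countable set of triple points. It then leaves $F$ at a point whose nearest orbit points are exactly $o$ and some $go$, so $g\in\Gamma_o$. The triangle inequality gives $d(w,go)\le d(w,o)$, a contradiction.

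Thus $O\subset F$. An interior point of $F$ has no second nearest orbit point $go$, since a step towards $go$ would leave $F$. So the translates of $O$ are disjoint.
\end{proof}

For $g\in\Gamma_o$ let $\xi_g$ be the end of the ray from $o$ through $go$. Let $Z$ be the union of the closed $d_o$-balls of radius $\varepsilon=\frac52e^{-s/2}$ about these points. Among the finitely many covers of $Z$ by disjoint closed arcs with ends in $\partial Z$, choose one that minimizes $\sum(\diam I)^{1/p}$. We call its arcs \emph{holes}, and $(\diam I)^{1/p}$ the mass of the hole $I$.

Let $\eta^{1/p}$ be the total mass. Comparison with the cover by the components of $Z$ gives
\begin{equation}
\eta\le2\varepsilon(6r)^p\le5\cdot6^p\,e^{-15/2}<\tfrac1{36}, \label{eta}
\end{equation}
where we used $6^p<10$ and $e^{15/2}>1800$. In particular holes are minor arcs. By minimality, any arc $H$ that begins and ends with a hole satisfies
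\begin{equation}
\diam H\ge(\text{total mass of the holes in }H)^p . \label{opt}
\end{equation}

Let $Y$ be the circle $\partial X$ with the interiors of the holes removed.

\begin{lemma}\label{hull}
The convex hull of $Y$ embeds in $\Sigma$. Moreover $Y\subset\Omega$, and $Y$ embeds in $B$.
\end{lemma}

\begin{proof}
Let $w$ be within $\delta$ of the ray from $o$ to some $\xi\in Y$. For $g\in\Gamma_o$,
\begin{equation}
(w|go)_o\le(\xi|\xi_g)_o+\delta\le\log\frac1\varepsilon+\delta<\frac s2 .
\end{equation}
Since $d(o,go)\ge s$, this gives $d(w,o)<d(w,go)$. So $w\in O$.

Now let $w$ be in the hull, and continue the ray $ow$. Either it ends in $Y$, or it crosses, at or beyond $w$, the geodesic joining the ends of a hole. The crossing point is within $\delta$ of the ray from $o$ to one of those ends. By convexity of the distance to that ray, so is $w$. Hence the hull lies in $O$.

The rays from $o$ to $Y$ lie in $F$. They project to minimizing rays of $\Sigma$, which end on $B$, so $Y\subset\Omega$. If $\xi$ and $g\xi$ both lie in $Y$, the rays to $g\xi$ from $o$ and from $go$ come within $\delta$ of each other. Then $O$ meets $gO$, and $g=1$.
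\end{proof}

Place the mass of each hole at one of its ends, and let $\mu_x(R)$ be the mass within $d_o$-distance $R$ of $x$. Call $x\in\partial X$ \emph{good for $o$} if
\begin{equation}
3\mu_x(R)^p\le R\qquad\text{for all }R>0 . \label{good}
\end{equation}
No point of a hole $I$ is good, as one sees by taking $R=\diam I$.

The points that are not good can be covered by finitely many closed balls of total diameter less than $\frac13$. To see this, take such a point $x$ and a radius $R$ violating (\ref{good}), and put $R_x=3\mu_x(R)^p>R$. Then $R_x\le3\mu_x(R_x)^p$, and $R_x$ takes only finitely many values. Select disjoint balls of centers $x_i$ and radii $R_{x_i}$, always taking the largest available. The process stops, because each ball contains one of the point masses. The balls of doubled radius cover all points that are not good. Their total diameter is at most $4\sum_iR_{x_i}\le12\eta<\frac13$.

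\subsection{Visible geodesics}

\begin{lemma}\label{visible}
If $x,y$ are good for $o$ and $d_o(x,y)>\frac16$, the geodesic $\gamma$ from $x$ to $y$ projects to a visible arc of $\Sigma$.
\end{lemma}

\begin{proof}
Let $J_1,J_2$ be the two arcs from $x$ to $y$, and let $A_i$ be $J_i$ with its holes removed.

We first work in $X$ and show that every wedge of $A_1$ has $\gamma$ in its boundary. Consider the component of the complement of the wedge that is adjacent to $J_2$. Suppose it is also adjacent to $k\ge1$ holes in $J_1$, with ends $\alpha_j,\beta_j$ listed from $x$ to $y$. It is then bounded by the geodesics $x\alpha_1,\ \beta_1\alpha_2,\ \dots,\ \beta_ky$. Let $q_0,\dots,q_k$ be the $d_o$-distances between the ends of these geodesics, and let $|I_j|=d_o(\alpha_j,\beta_j)$.

Lay the lengths $q_0,|I_1|,q_1,\dots,|I_k|,q_k$ end to end on a segment $[0,\Lambda]$. By the triangle inequality, distances along the segment are at least the corresponding $d_o$-distances. We check the hypotheses of Lemma~\ref{line}(ii).
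\begin{itemize}
\item We have $\Lambda\ge d_o(x,y)>6\eta\ge6M_{1k}$.
\item If the subarc of $J_1$ from $\alpha_i$ to $\beta_j$ is minor, (\ref{opt}) gives $d_o(\alpha_i,\beta_j)\ge M_{ij}$. Otherwise its complement is minor and contains $x$ and $y$, so $d_o(\alpha_i,\beta_j)\ge d_o(x,y)>M_{ij}$. Hence (\ref{block}) holds.
\item The ends of the first $j$ holes lie within distance $b_j$ of $x$. So (\ref{good}) gives $b_j\ge3M_{1j}$. The same argument at $y$ completes (\ref{ends}).
\end{itemize}
The lemma gives
\begin{equation}
q_0\cdots q_k>d_o(x,y)\prod_jd_o(\alpha_j,\beta_j).
\end{equation}
Replacing the $k+1$ geodesics by $\gamma$ and the geodesics $\alpha_j\beta_j$ therefore shortens the RT curve, which is impossible. So $k=0$, and the component is bounded by $\gamma$. The same holds for $A_2$.

We now pass to $\Sigma$ by the usual nesting argument \cite{head}. Let $W_1$ be a wedge of $A_1$ in $X$. It lies in the hull of $Y$, so by Lemma~\ref{hull} we may regard $W_1$ as a subset of $\Sigma$ and $A_1$ as a subset of $B$. For any wedge $W$ of $A_1$ in $\Sigma$,
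\begin{multline}
\ell\bigl(\partial(W\cap W_1)\bigr)+\ell\bigl(\partial(W\cup W_1)\bigr)\\
\le\ell(\partial W)+\ell(\partial W_1).
\end{multline}
The region $W\cup W_1$ competes with $W$ in (\ref{RT}). Hence $\ell(\partial(W\cap W_1))\le\ell(\partial W_1)$, and $W\cap W_1$ is again a wedge of $A_1$ in $X$. It is bounded by $\gamma$, so $W$ contains the $J_1$ side of $\gamma$.

The complement of $W$ is a wedge of $B\setminus A_1$, and this region contains $A_2$. The same argument shows that the complement contains the $J_2$ side of $\gamma$. Thus $\gamma\subset\partial W$.
\end{proof}

\begin{lemma}\label{chain}
Any two components of $\Omega$ are joined by a finite chain of components in which consecutive members are connected by a lift of a visible arc.
\end{lemma}

\begin{proof}
The circle $\partial X$ is connected and has diameter one. It cannot be covered by finitely many closed sets of total diameter less than one. We use this three times.

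First, let $x,x'$ be good for $o$. The points that are not good, together with the balls of radius $\frac16$ about $x$ and $x'$, do not cover the circle. So some good point is joined to both $x$ and $x'$ by Lemma~\ref{visible}.

Second, if $d(o,o')\le\log2$, then $d_o\le2d_{o'}$. Since $\frac13+\frac23=1$, some point is good for both $o$ and $o'$. As $X$ is connected, all good points of all base points belong to a single class of components.

Third, let $U$ be a component of $\Omega$. As $o$ tends to a point of $U$, the $d_o$-diameter of $\partial X\setminus U$ tends to zero. So $U$ contains a point that is good for some $o$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

(a) One direction is Theorem~\ref{rule}. For the other, suppose $B$ is oriented so that the rule holds, and lift this orientation to $\Omega$. Let $\sigma=\pm1$ record whether it agrees with a fixed orientation of $\partial X$. Then $\sigma$ is constant on each component, and $\sigma(g\xi)=\pm\sigma(\xi)$ according as $g\in\Gamma$ preserves or reverses the orientation of $X$.

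Let a lifted visible arc have ends $\xi$ and $\zeta$. The wedge lies on one side of the arc. With respect to the fixed orientation of $\partial X$, one end is therefore a left endpoint and the other a right endpoint. By (\ref{vis}) the two ends are linked, after a small move of the region, so the rule forces $\sigma(\xi)=\sigma(\zeta)$. By Lemma~\ref{chain}, $\sigma$ is constant. Every element of $\Gamma$ thus preserves orientation, and $\Sigma$ is orientable.

(b) Now $X=\mathbb H^2$ and $\partial X=\mathbb R\cup\{\infty\}$. Let $\Sigma'=\mathbb H^2/\Gamma'$ have the same entropies as $\Sigma$, and let $\pi:\Omega\to B$ and $\pi':\Omega'\to B$ be the two projections. For an arc whose lift has ends $\xi,\zeta$,
\begin{equation}
\partial_x\partial_y\ell_\gamma\,dx\,dy=\frac{2\,d\xi\,d\zeta}{(\xi-\zeta)^2}. \label{form}
\end{equation}
Suppose a pair of local diffeomorphisms $\xi\mapsto f(\xi)$, $\zeta\mapsto h(\zeta)$ preserves this form. Integration over rectangles shows that it preserves the cross ratio of $\xi_1,\xi_2,\zeta_1,\zeta_2$. Hence $f$ and $h$ are restrictions of one M\"obius map.

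In either slice, the RT curve of a very short interval is the short geodesic, since its length tends to $-\infty$ while the other candidates stay bounded below. Taking $h=f$, we find that any continuous map $f$ from a component of $\Omega$ to $\Omega'$ with $\pi'f=\pi$ is M\"obius. It is thus a bijection onto a component of $\Omega'$.

Call a component $U$ of $\Omega$ \emph{matched} if it is a component of $\Omega'$ and $\pi'=\pi$ on $U$. After conjugating $\Gamma'$ we may assume that one component is matched. Let a lifted visible arc of $\Sigma$ run from $\xi$ in a matched component to $\zeta$ in a component $V$. Move the region slightly, so that the entropy of $\Sigma'$ is locally a single branch.

By (\ref{vis}) this branch contains an arc with the same endpoints in $B$ and the same form (\ref{form}). Lift it starting at $\xi$. It ends at $h(\zeta)$, where $h:V\to\Omega'$ satisfies $\pi'h=\pi$. The pair $(\mathrm{id},h)$ preserves (\ref{form}), so $h=\mathrm{id}$ and $V$ is matched.

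By Lemma~\ref{chain} every component is matched. Since $\Omega$ is dense, $\Omega'=\Omega$ and $\pi'=\pi$. Each of $\Gamma$ and $\Gamma'$ is the group of M\"obius maps that preserve $\Omega$ and $\pi$. Hence $\Gamma'=\Gamma$. \qed

\medskip
The regions used in Lemma~\ref{visible} have at most $6r+1$ intervals. Note also that the proof of (b) needs only the conclusion of Lemma~\ref{chain}, which can be checked directly for the thermofield double.

In the metric (\ref{strip}), with a common constant dropped, a geodesic whose ends differ by $\Delta$ in $u$ has length
\begin{equation}
2\log\sinh\frac\Delta2\qquad\text{or}\qquad2\log\cosh\frac\Delta2, \label{len}
\end{equation}
according as its ends are on the same side of the horizon or on opposite sides. Take $A$ to be two facing intervals of length $L/2$, one on each boundary. If $L>4\log(1+\sqrt2)$, every candidate geodesic has positive length except the two radial ones, which have length zero. These are visible, and they join the two components of $\Omega$. This range includes the whole black hole phase $L>2\pi$. So no other vacuum slice, and in particular no non-orientable one, has the entropies of the high-temperature thermofield double.

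\section{Changing the topology}

We next show that some hypothesis like (\ref{hyp}) is needed, by changing the topology where no RT curve can go.

\begin{theorem}\label{twins}
There are a constant $C$ and pairs of two-boundary vacuum slices $\Sigma_+,\Sigma_-$, with the same rank $r$ and the same arbitrarily large systole
\begin{equation}
s\ge\tfrac43\log r-C,
\end{equation}
such that $\Sigma_+$ is orientable, $\Sigma_-$ is not, and their entropies agree for every boundary region.
\end{theorem}

\begin{proof}
Buser and Sarnak \cite{bs} constructed closed orientable hyperbolic surfaces of genus $\mathsf g\to\infty$ with systole $s\ge\frac43\log\mathsf g-C_0$. Cut such a surface along a shortest closed geodesic and let $P_0$ be a component. It has positive genus and one or two boundary circles, each of length $s$. A geodesic segment that crosses $P_0$ from boundary to boundary has length at least $s/2$. Indeed, in the closed surface it can be completed to a non-contractible loop by adding at most half of the cut curve.

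Since the genus is positive, $P_0$ has connected cyclic covers of every degree in which the boundary circles lift without unwinding. Choose such a cover $P$ with two boundary circles, of degree at most two, and a cover $Q$ with four, of degree at most four.

Glue a copy of $P$ to each of two circles of $Q$, and attach hyperbolic funnels to their free ends. Join the other two circles of $Q$ through a third copy $P'$. The last gluing can be made compatible or incompatible with orientation, and this defines $\Sigma_+$ and $\Sigma_-$. Both have $r\le20\mathsf g$. A closed geodesic either lies in one piece or contains at least two crossing segments. So both systoles equal $s$.

Let $D$ be the slice with its funnels removed, let $W$ be a wedge, and let $\lambda$ be the length of $\partial W$ in the interior of $D$. The regions $W\setminus D$ and $W\cup D$ have the same boundary as $W$ inside the funnels, and no boundary in the interior of $D$. Together they use length $2s$ along the two horizons. So if $\lambda\ge s$, one of them is also a minimizer.

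If $\lambda<s$, then $\partial W$ has no closed component in the interior of $D$. Nor can any of its arcs reach $Q$, since that takes two crossings of the outer copies of $P$.

In both cases some minimizer contains all or none of $Q\cup P'$. It defines a competitor of the same length in the other slice. Hence the two entropies are equal.
\end{proof}

No function of the RT entropies can therefore decide orientability in general. The threshold in Theorem~\ref{main} has the optimal order of growth, and its best coefficient lies between $4/3$ and $2p<2.55$.

Finally we return to the blow-up considered in \cite{rac}. Here the threshold can be found exactly. Put
\begin{equation}
L_*=8\log(1+\sqrt2)\approx7.05 .
\end{equation}

\begin{theorem}\label{geon}
If $L\le L_*$, every one-boundary vacuum slice with horizon length $L$ obeys the selection rule, and the geon has the same entropies as an orientable vacuum slice. If $L>L_*$, the geon violates the rule, and no other vacuum slice has its entropies.
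\end{theorem}

\begin{proof}
Call an arc \emph{exterior} if it stays outside the horizon. In the normalization (\ref{len}) the shortest path from a boundary point to the horizon has length zero, so all other arcs have nonnegative length. Let $S_{\rm ext}(A)$ be $c/6$ times the least length of a pairing of the endpoints by exterior arcs. With one boundary circle, the horizon is null-homologous modulo two. Every such pairing is then allowed, and $S\le S_{\rm ext}$. Equality holds whenever some RT curve has only exterior arcs.

For every $L$ there is an orientable slice with $S=S_{\rm ext}$. Take a one-holed hyperbolic torus with geodesic boundary of length $L/n$, with $n$ odd. By the collar lemma \cite{bus}, its crossing segments are longer than $L/2$ once $n$ is large. Let the two generators of its fundamental group act on $\mathbb Z_n$ by $j\mapsto j+1$ and $j\mapsto-j$. Their commutator is an $n$-cycle, so the associated cover $D$ has one boundary circle, of length $L$. Attach a funnel. If an arc of $\partial W$ entered $D$, one of $W\setminus D$ and $W\cup D$ would have shorter boundary. So $S=S_{\rm ext}$.

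Now let $L\le L_*$, and suppose that an RT curve in a one-boundary vacuum slice has $k\ge2$ arcs that are not exterior. Their endpoints cut the circle into two alternating families of $k$ intervals. One family has total length at most $L/2$. By (\ref{len}) and concavity, the exterior arcs over that family have total length at most
\begin{equation}
2k\log\sinh\frac L{4k}\le2k\log\sinh\frac{L_*}8=0 .
\end{equation}
Substituting these arcs and dropping closed components shows that $S(A)=S_{\rm ext}(A)$.

In the geon, each arc that is not exterior crosses the central circle of the M\"obius band once. The boundary of a region crosses this circle an even number of times. So $k$ is even, and $S=S_{\rm ext}$ for all regions.

In a general slice, suppose two endpoints of the same kind are linked. On an open set of regions the RT curve then has an arc joining two left endpoints and, by counting, another joining two right endpoints. Neither is exterior, since an exterior arc of an RT curve cuts off a disc containing an even number of other endpoints. So $S=S_{\rm ext}$ on that open set. This contradicts Theorem~\ref{rule} for the orientable slice just constructed.

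For $L>L_*$, take $A=[0,\frac L4]\cup[\frac L2,\frac{3L}4]$ in the geon. Every exterior arc has length at least $2\log\sinh(L/8)>0$. The unique RT curve thus consists of the two radial arcs, of length zero. One of them joins the left endpoints $x=0$ and $y=L/2$. By (\ref{len}),
\begin{equation}
\partial_x\partial_yS=-\frac c{12}\ne0 ,
\end{equation}
so the rule fails for either orientation of the circle. A lift of this arc joins the two components of $\Omega$, and the proof of Theorem~\ref{main}(b) gives uniqueness.
\end{proof}

There is thus an abrupt transition as the geon cools, although its topology does not change. At $L=L_*$ the cross-cap stops leaving any trace in the entropies that an orientable bulk could not reproduce.

\section{Conclusions}

Orientability is encoded in which endpoints of a boundary region are correlated with each other, and not in how strongly two CFTs are entangled. An orientable bulk can only link a left endpoint to a right one. When (\ref{hyp}) holds, every non-orientable bulk breaks this rule, and in vacuum the entropies determine the entire slice. At a smaller multiple of $\log r$, orientable and non-orientable wormholes can have exactly the same entropies.

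These results concern the classical RT entropies of time-symmetric three-dimensional geometries. We have not addressed which geometries dominate a given path integral, nor whether corrections in $1/c$ distinguish the pairs of Theorem~\ref{twins}. The best coefficient of $\log r$, and the extension to time-dependent states and to higher dimensions, remain open.

\end{document}
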